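# UNSTABLE MANIFOLD AND CONVERGENT MULTIVARIABLE APPROXIMANTS APPLIED TO NON-LINEAR STABILITY ANALYSIS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

This paper concerns the reduction of a self-excited system to two equations which retain its limit cycle. Sinou, Thouverez and Jezequel obtained such equations near a Hopf point by combining a center manifold, rational approximants and harmonic balance, and checked them numerically. Here the three steps are modified so that the procedure provably converges on the whole unstable manifold, limit cycle included. The orbits leaving the equilibrium must wind onto a hyperbolic stable cycle. Neither closeness to the bifurcation nor a spectral gap is required, and the manifold need not be a graph. Explicit approximants built from Taylor coefficients converge uniformly. A Newton correction then gives the error $\exp(-c\sqrt d)$ with rational functions of degree $d$, and an example shows that the square root cannot be improved in these variables. For the sprag-slip brake model with weak damping, the hypotheses are proved and the amplitude is found in closed form. Beyond an explicit friction threshold, no smooth surface contains both the unstable manifold and the cycle, while the present reduction still converges.

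## 1 INTRODUCTION

An eigenvalue calculation tells when a steady state begins to vibrate, but not how large the vibration becomes. Time integration supplies the amplitude, at a cost which grows as the damping decreases. Much work has therefore gone into small systems which reproduce the growth of the vibration and its saturation.

The classical tool is the center manifold (Carr [2]). Sinou, Thouverez and Jezequel [1] expanded it at the Hopf point $\mu_0$ of a brake model, replaced the reduced equations by two-variable rational approximants, and solved these by the alternating frequency/time method (Cameron and Griffin [3]). They found good agreement with time integration at $\mu=1.001\mu_0$, and gave no error estimate. Raising the order does not produce convergence, because center manifold series diverge in general. Iooss and Lombardi [4] showed that a well-chosen truncation leaves an exponentially small defect.

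A second approach expands the unstable manifold at the parameter value of interest. It rests on the parameterization method (Cabré, Fontich and de la Llave [5]) and on spectral submanifolds (Haller and Ponsioen [6]), whose series converge near the equilibrium. Stabile et al. [7] observed that this choice predicts flutter cycles better. King et al. [8] proved that low-order coefficients persist through the bifurcation, and computed the radius of convergence in a normal form example. Kaszás and Haller [9] extended the range of such models with Padé approximants. The convergence theorems they invoke concern meromorphic functions and allow exceptional sets. Huang, Wilson and Sun [10] model the manifold between equilibrium and cycle from sampled trajectories. Harmonic balance has a convergence theory (Urabe [11]), but it describes the periodic motion only. To our knowledge, no reduction constructed at the equilibrium has been proved, for a general class of systems, to converge on a set which includes the limit cycle.

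In this paper, such a proof is given. Several ingredients come from earlier work:

- Fourier–Taylor expansions of invariant manifolds are used by Castelli, Lessard and Mireles James [12], and Galerkin solutions in polar variables by Pesheck, Pierre and Shaw [13].
- The conformal map of Section 6 is that of Bervillier [14] and of Wu et al. [15]. The latter apply it to time along one trajectory and prove convergence in capacity on bounded time intervals. They note that their approximants smooth out the late oscillations of a limit cycle.
- The coefficient estimate in Section 6 is that of Flajolet and Odlyzko [16].
- Geometrically spaced poles go back to Newman [17]; see also Gopal and Trefethen [18].

The key here is a choice of variables in which the manifold is holomorphic in a sector, and the limit cycle is simply its value at infinity.

We first recall the brake model and its linear stability. Next, for a general system, we construct the manifold (Lemma 1), the explicit approximants (Theorem 1) and their correction (Theorem 2). Finally, the results are applied to the brake model (Theorem 3). No simulation is used.

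## 2 FRICTION INDUCED VIBRATION

In the sprag-slip mechanism (Spurr [19]), an inclined contact couples the normal and tangential motions, so that a constant friction coefficient can destabilize two modes of nearly equal frequency. Hoffmann, Bieser and Gaul [20] examined harmonic balance and averaging for such mode coupling. The underlying singularity, the non-semisimple 1:1 resonance, was analysed by van Gils, Krupa and Langford [21]. It is a demanding case for a planar reduction, since the mode to be eliminated evolves as slowly as the one retained.

## 3 ANALYTICAL MODEL

Consider equations (3)–(8) of [1] with $m_1=m_2$, $c_1=c_2$ and $k_{11}=k_{21}$, as in that paper. Let $\tau$ be the tangent of the sprag angle and $\mu$ the friction coefficient. Time is scaled by $\omega_0=\sqrt{k_{11}/m_1}$, and we put

$$u=Y-\tau X,\quad v=\tau X,\quad \delta=\frac{c_1}{\sqrt{k_{11}m_1}},\quad \kappa=\frac{\tau(\mu-\tau)}{1+\tau^2},\quad \frac{F_{brake}}{k_{11}}=\delta^2\ell .$$

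With $a_2=k_{12}/k_{11}$ and $a_3=k_{13}/k_{11}$, the equations become

$$\begin{cases}\ddot u+\ddot v+u+\delta\dot u+a_2u^2+a_3u^3=-\delta^2\ell,\\ \ddot v+(1+\kappa)\big(v+\delta\dot v+n_2(v)\big)+\kappa\big(u+\delta\dot u+n_1(u)\big)=0.\end{cases}\tag{1}$$

Here $n_1$ and $n_2$ are fixed polynomials with quadratic and cubic terms only. Their signs differ between equations (2) and (7) of [1], but play no role below.

Weak damping means $\delta\to0$ with $\ell$ and $E=\kappa/\delta^2>0$ fixed. We write $g=\sqrt E$ and $\eta=\sqrt\delta$. The equilibrium near the origin has $u_0=O(\delta^2)$ and $v_0=O(\delta^4)$. Substituting $u=u_0+\eta U$ and $v=v_0+\eta^3V$ gives

$$\begin{cases}\ddot U+U+\eta a_2U^2+\delta(\dot U-V+a_3U^3)=O(\delta^2),\\ \ddot V+V+\delta(\dot V+EU)=O(\eta^3).\end{cases}\tag{2}$$

The remainders are polynomials in the state. They vanish at the origin, and their linear parts are $O(\delta^2)$.

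## 4 STABILITY AND HOPF BIFURCATION POINT

Put $A=(U-i\dot U)/2$ and $B=(V-i\dot V)/2$. First-order perturbation of the double eigenvalue $i$ gives the eigenvalues and modal coordinates

$$\lambda_\pm=i+\tfrac{\delta}{2}(-1\pm g)+O(\delta^2),\qquad z=A-\frac{iB}{g}+O(\delta),\qquad y=A+\frac{iB}{g}+O(\delta).\tag{3}$$

To leading order, the Hopf point is therefore $E=1$.

Until Section 8 we work with any real-analytic system, of any finite dimension, of the form

$$\dot z=(\sigma+i\omega)z+f_z(z,y),\qquad \dot y=Jy+f_y(z,y),\tag{4}$$

where $z$ is complex, $y$ is a real vector, and $f_z,f_y$ vanish to second order. The control parameter is fixed. Let $W^u$ be the unstable manifold of the origin. We assume:

- **(H1)** $\sigma>0$, $\omega>0$, and the eigenvalues of $J$ have negative real parts.
- **(H2)** The non-constant orbits of $W^u$ tend to a periodic orbit $\Gamma$ whose non-trivial Floquet multipliers lie inside the unit circle.
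- **(H3)** On these orbits and on $\Gamma$, $z\ne0$ and $\frac{d}{dt}\arg z>0$. Over one period of $\Gamma$, $\arg z$ increases by $2\pi$.

These conditions hold just after a non-degenerate supercritical Hopf bifurcation, but they involve no small parameter. They also allow a jump onto a large cycle after a subcritical one.

We set $\Lambda=\sigma/\omega$, and fix $\gamma\in(0,1]$ such that the multipliers in (H2) have modulus less than $e^{-2\pi\Lambda\gamma}$. The letters $C$ and $c$ denote positive constants which do not depend on the orders of approximation.

## 5 UNSTABLE MANIFOLD APPROACH AND LIMIT CYCLE

Write $z=re^{i\theta}$, $y=r\zeta$ and $\xi=(r,\zeta)$. Then $e^{-i\theta}f_z=r^2(h_1+ih_2)$ and $f_y=r^2h_3$, where the $h_j(\xi,\theta)$ are analytic, also at $r=0$. The phase obeys $\dot\theta=\Omega(\xi,\theta)=\omega+rh_2$. By (H3) it can serve as independent variable:

$$\frac{d\xi}{d\theta}=G(\xi,\theta)=\frac1\Omega\begin{pmatrix}r(\sigma+rh_1)\\ (J-\sigma-rh_1)\zeta+rh_3\end{pmatrix}.\tag{5}$$

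The Jacobian with respect to $\xi$ at the origin is triangular:

$$L(\theta)=DG(0,\theta)=\begin{pmatrix}\Lambda&0\\ h_3(0,\theta)/\omega&J/\omega-\Lambda\end{pmatrix}.\tag{6}$$

The cycle $\Gamma$ is a $2\pi$-periodic solution $P_\infty(\theta)$ of (5).

We look for $W^u$ in the form $\xi=P(w,\theta)$, with $dw/d\theta=\Lambda w$. The invariance equation is

$$\mathcal DP=G(P,\theta),\qquad \mathcal D=\partial_\theta+\Lambda w\,\partial_w .\tag{7}$$

Insert $P=\sum_{j\ge1}P_j(\theta)w^j$. At first order, $dP_1/d\theta+(\Lambda-L)P_1=0$, which has a unique periodic solution with first component $1$. For $j\ge2$,

$$\frac{dP_j}{d\theta}+(j\Lambda-L)P_j=\text{terms in }P_1,\dots,P_{j-1}.\tag{8}$$

On the harmonic $e^{il\theta}$, the diagonal blocks are $il+(j-1)\Lambda$ and $il+(j+1)\Lambda-J/\omega$. Both are invertible by (H1). Each $P_j$ is thus a trigonometric polynomial, found by linear algebra, and no resonance occurs.

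**Lemma 1.** *There are $w_0\in(0,\frac12)$ and $\beta\in(0,\frac\pi4)$ such that this series converges near $w=0$ and extends holomorphically to*

$$w\in D=\{|w|<w_0\}\cup\{|\arg w|<\beta\},\qquad |\mathrm{Im}\,\theta|<\beta .$$

*On this domain,*

$$|P(w,\theta)-P_\infty(\theta)|\le C(1+|w|)^{-\gamma}.\tag{9}$$

*For $w\ge0$ and real $\theta$, $P$ parameterizes $W^u$.*

*Proof. Step 1: near the equilibrium.* Let $\Phi_0$ be the propagator of $L$. By (6), $|\Phi_0(\theta,\theta-s)|\le Ce^{\Lambda s}$ for $s\ge0$ and $\theta$ in a strip. Put $P=wP_1+\chi$ and $\mathcal N=G(P,\theta)-LP$, and consider

$$\chi(w,\theta)=\int_0^\infty\Phi_0(\theta,\theta-s)\,\mathcal N(we^{-\Lambda s},\theta-s)\,ds .\tag{10}$$

Use the norm $\sup|\chi|/|w|^2$ on functions holomorphic for $|w|<w_0$ and periodic in $\theta$. Since $\mathcal N=O(|P|^2)$, the right side maps a ball into itself with Lipschitz constant $O(w_0)$, once $w_0$ is small. The fixed point solves (7), so its Taylor coefficients are the $P_j$. Its orbits tend to the origin in backward time, and $r=w+O(w^2)$. It therefore covers the local unstable manifold.

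*Step 2: bounded values of $w$.* Extend $P$ by requiring that

$$s\mapsto P(we^{\Lambda s},\theta+s)\tag{11}$$

solve (5). By (H2) and (H3), this defines $P$ for all $w>0$ and real $\theta$, and $P\to P_\infty$ as $w\to\infty$. The limit is uniform in $\theta$, because the circle $w=w_0/2$ is compact and $\Gamma$ is stable. Solutions on bounded intervals depend holomorphically on their initial data. Hence, for any $w_1$, $P$ is holomorphic and periodic on a complex neighbourhood of $[0,w_1]\times\mathbb R$.

*Step 3: near the cycle.* The function $P_\infty$ and the Floquet decomposition of its variational equation extend to a strip. The corresponding propagator satisfies $|\Phi_\infty(\theta+s,\theta)|\le Ce^{-\gamma'\Lambda s}$ there, for $s\ge0$ and some $\gamma'>\gamma$. By variation of constants, there is $\epsilon>0$ such that every complex solution starting within $\epsilon$ of $P_\infty(\theta)$ exists for all $s\ge0$ and stays within $Ce^{-\gamma\Lambda s}$ of $P_\infty(\theta+s)$.

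Choose $w_1$ with $|P(w_1,\theta)-P_\infty(\theta)|<\epsilon/2$ for real $\theta$. Decrease $\beta$ until the neighbourhood of Step 2 contains the set $|w|\le w_1$, $|\arg w|\le\beta$, $|\mathrm{Im}\,\theta|\le\beta$, and the distance is below $\epsilon$ on its part $|w|=w_1$. The motion in (11) preserves both $\arg w$ and $\mathrm{Im}\,\theta$. It therefore extends $P$ holomorphically to the whole sector, and gives (9). ∎

The use of the phase as independent variable is essential. With physical time, the difference between $\omega$ and the frequency of $\Gamma$ would in general prevent $P$ from having a limit at infinity.

Now put $\rho=w/(1+w)\in[0,1]$. For an approximation $\hat P=(\hat r,\hat\zeta)$ of $P$, the reduced system is

$$\dot\rho=\Lambda\rho(1-\rho)\,\Omega(\hat P,\theta),\qquad \dot\theta=\Omega(\hat P,\theta),\qquad z=\hat re^{i\theta},\quad y=\hat r\hat\zeta .\tag{12}$$

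For $\hat P=P$ it gives exactly the motion on $W^u\cup\Gamma$, and the cycle is $\rho=1$.

The orbits in the $(\rho,\theta)$ plane do not depend on $\hat P$, and $dt=d\theta/\Omega$ with $\Omega$ bounded below. A small uniform error $\varepsilon$ in $P$ thus gives:

- an error $C\varepsilon$ in the state at equal phase, for all time;
- an error $C\varepsilon(1+t)$ in the state at equal time;
- an error $C\varepsilon$ in the period and the Fourier coefficients of the cycle.

Errors will be measured in the norm

$$\|\chi\|=\sup_{w>0,\ \theta\in\mathbb R}\ |\chi(w,\theta)|/\rho^2,$$

which dominates the uniform norm.

## 6 MULTIVARIABLE APPROXIMANTS

For an integer $m\ge1$, introduce

$$q=1-(1+w)^{-m},\qquad w=(1-q)^{-1/m}-1,$$

and re-expand the Taylor series as $P=\sum_{j\ge1}b_j(\theta)q^j$. The coefficient $b_j$ is a linear combination of $P_1,\dots,P_j$. Define

$$R_{N,m}(w,\theta)=\sum_{j=1}^Nb_j(\theta)\big(1-(1+w)^{-m}\big)^j.\tag{13}$$

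This function is rational in $w$ and trigonometric in $\theta$. It agrees with $P$ to order $N$, and its only pole is $w=-1$.

**Theorem 1.** *Under (H1)–(H3), there are $m_0$ and $C$ such that, for all $m\ge m_0$ and $N\ge1$,*

$$\|P-R_{N,m}\|\le Cm^3N^{-\gamma/m}.\tag{14}$$

*In particular, the choice $m=\lceil\sqrt{\log N}\,\rceil$ converges for every such system.*

*Proof.* Let $\Delta=\{0<|1-q|<3,\ |\arg(1-q)|<3\pi/4\}$, which contains the open unit disc. For $q\in\Delta$ we have $|1+w|>3^{-1/m}$ and $|\arg(1+w)|<3\pi/(4m)$. If $m$ is large, these inequalities force $|w|<w_0$ or $|\arg w|<\beta$. So $P$ is holomorphic in $q\in\Delta$, and (9) gives

$$|P-P_\infty|\le C|1-q|^{a},\qquad a=\gamma/m\in(0,1].$$

For $j\ge2$, compute $b_j$ by Cauchy's formula applied to $P-P_\infty$. As in [16], take the contour made of an arc of $|1-q|=1/j$, two segments $\arg(1-q)=\pm2\pi/3$, and an arc of $|q|=3/2$.

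On the small arc, $|q|^{-j-1}\le8$. On the segments, $|1-q|\le1$ and $|q|^{-j}\le e^{-j|1-q|/3}$. The large arc contributes $O((2/3)^j)$. Altogether $|b_j|\le Cj^{-1-a}$, with $C$ independent of $m$.

For $w\ge0$ we have $0\le q=1-(1-\rho)^m\le\min(1,m\rho)$. Thus

$$|P-R_{N,m}|\le Cm^2\rho^2\sum_{j>N}j^{-1-a}\le Cm^2\rho^2N^{-a}/a .\qquad∎$$

The value at $w=\infty$ is the coefficient of $q^N$ in $P/(1-q)$. The limit cycle is therefore given directly by the coefficients at the equilibrium:

$$P_\infty(\theta)=\lim_{N\to\infty}\sum_{j=1}^N\left[\sum_{k=0}^j(-1)^{j-k}\binom jk\binom{N+k/m}{N}\right]P_j(\theta),\qquad m\ge m_0.\tag{15}$$

No periodic orbit has to be guessed or searched for.

## 7 MINIMUM RESIDUAL FORM OF THE HARMONIC BALANCE

The rate (14) is slow. It is improved by applying a harmonic balance to (7) as a whole, starting from (13). Let $T_k$ be the Chebyshev polynomials, and let $\mathcal A_M$ be the set of real functions

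$$Q=\rho P_1(\theta)+\rho^2\sum_{j=0}^M\sum_{k=0}^M\sum_{|l|\le M}c_{jkl}\;T_k\!\left(\frac{w-e^j}{w+e^j}\right)e^{il\theta}.\tag{16}$$

Their degree in $w$ is at most $d=M^2+M+2$. Their poles are negative and do not depend on the system.

Given $P^{(n)}$, let $P^{(n+1)}$ be any element of $\mathcal A_M$ which minimizes $\|\mathcal R_n(Q)\|$, where

$$\mathcal R_n(Q)=\mathcal DQ-G(P^{(n)},\theta)-DG(P^{(n)},\theta)\,(Q-P^{(n)}).\tag{17}$$

This is a convex problem in finitely many unknowns. Its analysis needs a stability estimate and an approximation estimate.

**Lemma 2.** *Let $\mathcal L=\mathcal D-DG(P,\theta)$. There is $K$ such that $\|\chi\|\le K\|\mathcal L\chi\|$ for every $C^1$ function $\chi$ with $\|\chi\|<\infty$.*

*Proof.* Let $\Phi(w,w')$, $w'\le w$, be the propagator of $DG(P,\theta)$ along a curve (11). For $w\le1$ this matrix is $L+O(w)$. For $w\ge1$ it is $DG(P_\infty,\theta)+O(w^{-\gamma})$. Both perturbations are integrable in $s$.

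Gronwall's inequality gives $|\Phi|\le Cw/w'$ when $w\le1$, and $|\Phi|\le C(w'/w)^\gamma$ when $w'\ge1$. By composition, with $\rho'=w'/(1+w')$,

$$|\Phi(w,w')|\le C\,\frac{\rho}{\rho'}\left(\frac{1+w'}{1+w}\right)^{\gamma}.$$

Apply variation of constants from $w'=0$. The initial term vanishes because $\chi=O(\rho'^2)$. Hence

$$|\chi|\le\int_0^w|\Phi|\,\rho'^2\,\|\mathcal L\chi\|\,\frac{dw'}{\Lambda w'}\le\frac{C}{\Lambda\gamma}\,\rho\,\big(1-(1+w)^{-\gamma}\big)\,\|\mathcal L\chi\| .$$

Since $\gamma\le1$, we have $1-(1+w)^{-\gamma}\le\rho$, which concludes the proof. ∎

**Lemma 3.** *There is $Q^*\in\mathcal A_M$ with $\|Q^*-P\|+\|\mathcal D(Q^*-P)\|\le Ce^{-cM}$.*

*Proof.* Put $\psi=(P-\rho P_1)/\rho^2$ and $\psi_\infty=P_\infty-P_1$. By Lemma 1, $\psi$ is holomorphic on the same domain as $P$, and $|\psi-\psi_\infty|\le C(1+|w|)^{-\gamma}$.

Let $\Sigma$ be the boundary of $\{|x|<w_0/2\}\cup\{|\arg x|<\beta/2\}$. For $w\ge0$ and $x\in\Sigma$ we have $|x-w|\ge c(|x|+w)$, and

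$$\psi(w,\theta)=\psi_\infty(\theta)+\frac1{2\pi i}\int_\Sigma\frac{\psi(x,\theta)-\psi_\infty(\theta)}{x-w}\,dx .\tag{18}$$

Discarding the part $|x|>e^M$ costs $O(e^{-\gamma M})$. For each remaining $x$, put $j=\max(0,\lceil\log|x|\rceil)$ and $S_j(w)=T_M\big((w-e^j)/(w+e^j)\big)$, and make the replacement

$$\frac1{x-w}\ \longrightarrow\ \frac{1-S_j(w)/S_j(x)}{x-w}.$$

As a function of $w$, the new kernel is finite at infinity and has a single pole, at $-e^j$, of order at most $M$. The resulting function $\psi_M$ is thus a combination of the rational functions in the sum (16).

For $w\ge0$, $|S_j(w)|\le1$ and $|w\,\partial_wS_j|\le M/2$. The points $x/e^j$ lie in a fixed compact set which avoids $[0,\infty]$. The argument of $T_M$ in $S_j(x)$ therefore stays at a fixed distance from $[-1,1]$, and $|S_j(x)|\ge ce^{cM}$. It follows that $\psi-\psi_M$ and its derivative $w\,\partial_w$ are $O(Me^{-cM})$.

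These bounds are uniform for $|\mathrm{Im}\,\theta|<\beta$. Cauchy's estimate then bounds the $\theta$-derivative for real $\theta$, and shows that the harmonics $|l|>M$ of $\psi_M$ can be dropped with an exponentially small error, derivatives included. Take the real part, and use $\mathcal D(\rho^2\chi)=\rho^2\big(\mathcal D\chi+2\Lambda(1-\rho)\chi\big)$. ∎

**Theorem 2.** *Under (H1)–(H3), fix $m\ge m_0$ and a sufficiently large $N$, and start from $P^{(0)}=R_{N,m}$. For all large $M$, with the same $N$, the iteration is well defined and*

$$\|P^{(n)}-P\|\le C\big(e^{-cM}+2^{-2^n}\big).\tag{19}$$

*After $O(\log M)$ steps, the reduced system (12) therefore reproduces the limit cycle, its period, and all transients on $W^u$ as functions of the phase, with error $O(e^{-c\sqrt d})$.*

*Proof.* Let $\varepsilon_n=\|P^{(n)}-P\|$, assumed small. From (7),

$$\begin{aligned}\mathcal R_n(Q)={}&\mathcal L(Q-P)+\big[DG(P)-DG(P^{(n)})\big](Q-P)\\&+\big[G(P)-G(P^{(n)})-DG(P^{(n)})(P-P^{(n)})\big].\end{aligned}$$

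The last two terms have norms at most $C\varepsilon_n\|Q-P\|$ and $C\varepsilon_n^2$. If $KC\varepsilon_n\le\frac12$, Lemma 2 gives

$$\|Q-P\|\le2K\big(\|\mathcal R_n(Q)\|+C\varepsilon_n^2\big)\qquad\text{for all }Q\in\mathcal A_M.$$

The minimization problem is thus coercive and has a solution. By Lemma 3, $\|\mathcal R_n(Q^*)\|\le C(e^{-cM}+\varepsilon_n^2)$. Hence

$$\varepsilon_{n+1}\le C_1(e^{-cM}+\varepsilon_n^2).$$

With $x_n=2C_1\varepsilon_n$, this implies $x_{n+1}\le\max(4C_1^2e^{-cM},x_n^2)$. By Theorem 1, $x_0$ is below $\frac12$, and as small as needed, for a fixed large $N$. For large $M$, induction gives $x_n\le\max(4C_1^2e^{-cM},x_0^{2^n})$, and the smallness conditions persist. ∎

The same proof applies if the minimum is only reached within a fixed factor.

The square root cannot be improved for rational functions of $w$. Consider

$$\dot z=(1+i)z-|z|^2z,\qquad \dot y=-\tfrac12|z|^2(1+y)-(1+y)^4+1-|z|^2 .$$

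Substitution shows that $W^u$ is given by $r=w(1+w^2)^{-1/2}$ and $1+y=(1+w^2)^{-1/4}$. The cycle has exponents $-2$ and $-\frac12$, so (H1)–(H3) hold.

With $w=s^{-2}$, $|s|\le1$, we have $|s|=(1+y)(1+s^4)^{1/4}$. Suppose that a rational function of degree $d$ in $w$ approximates $y$ within $\varepsilon$. The factor $(1+s^4)^{1/4}$ is within $Ce^{-cd}$ of a polynomial of degree $d$. We obtain a rational function of degree $3d$ within $C(\varepsilon+e^{-cd})$ of $|s|$.

Newman [17] proved that, for large $n$, no rational function of degree $n$ approximates $|s|$ on $[-1,1]$ better than $\frac12e^{-9\sqrt n}$. Therefore $\varepsilon\ge ce^{-16\sqrt d}$ for large $d$.

## 8 APPLICATION TO THE SPRAG-SLIP MODEL

We return to (1), and put $\nu=3a_3-\frac{10}3a_2^2$.

**Theorem 3.** *Let $\nu\ne0$ and fix any $E>1$. For all sufficiently small $\delta$, the following statements hold.*

*(a) The model satisfies (H1)–(H3), so Theorems 1 and 2 apply. Up to factors $1+O(\sqrt\delta)$, the amplitudes of the limit cycle are*

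$$a_Y=\left(\frac{8\sqrt{\kappa-\delta^2}}{|\nu|}\right)^{1/2},\qquad a_X=\frac{\sqrt\kappa}{\tau}\,a_Y .\tag{20}$$

*Its angular frequency is $\omega_0\big[1+\frac12\,\mathrm{sgn}(\nu)\sqrt{\kappa-\delta^2}+O(\delta^{3/2})\big]$.*

*(b) In the variables $U,V$, the constants of Lemma 1, Theorem 1 and Lemma 3 can be chosen independently of $\delta$.*

*(c) If $E>5/4$, no $C^1$ surface contains $W^u\cup\Gamma$. In particular, no smooth graph over two coordinates, such as a center manifold, represents this set.*

*Proof.* Apply the usual normal form transformation to (2), up to cubic order. The quadratic term generates the correction $\eta a_2\big[-2|A|^2+\frac13(A^2+\bar A^2)\big]$ to $U$, which contributes $-\frac{10}3a_2^2$ to the resonant cubic coefficient. In a frame rotating at unit speed, with primes denoting derivatives in the slow time $\delta t$, and omitting $O(\eta)$, we obtain

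$$2A'=-A+i\nu|A|^2A-iB,\qquad 2B'=-B+iEA .\tag{21}$$

We solve the problem for (21) here. Appendix B transfers the conclusions to the full system.

From (21),

$$(|B|^2-E|A|^2)'=-(|B|^2-E|A|^2).\tag{22}$$

This quantity tends to zero in backward time on the unstable manifold, so it vanishes there. We may write $B=igAe^{-i\,\mathrm{sgn}(\nu)\phi}$. With $p=|\nu||A|^2/2$, equations (21) give

$$p'=p(g\cos\phi-1),\qquad \phi'=p-g\sin\phi .\tag{23}$$

As is familiar for non-linear dimers (Kenkre and Campbell [22]), one variable can be eliminated to leave a single oscillator:

$$\phi''+\phi'=g\sin\phi\,(g\cos\phi-1).$$

Its energy $\frac12\phi'^2+\frac12(g\cos\phi-1)^2$ has derivative $-\phi'^2$. The unstable orbit leaves $(p,\phi)=(0,0)$ with energy $\frac12(g-1)^2$, and $\phi$ is not constant since $p>0$. Thus $|g\cos\phi-1|<g-1$ at all times, and $|\phi|$ stays bounded away from $\pi$. By (3), $|y/z|=|\tan(\phi/2)|$ is bounded, and $z\ne0$.

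By LaSalle's principle, the orbit tends to an equilibrium of lower energy. As $p\ge0$, this equilibrium is

$$\cos\phi_*=1/g,\qquad p_*=g\sin\phi_*=\sqrt{E-1}.$$

Modulo rotations, its exponents are $-1$, from (22), and the roots of

$$\lambda^2+\lambda+E-1=0,\tag{24}$$

from (23). All have negative real parts. The roots of (24) are non-real exactly when $E>5/4$.

At this equilibrium, $|A|^2=2p_*/|\nu|$ and $|B|=g|A|$, and both amplitudes rotate at the slow rate $\frac12\mathrm{sgn}(\nu)p_*$. To leading order, $u$ and $v$ have amplitudes $2\eta|A|$ and $2\eta^3|B|$. Since $\delta p_*=\sqrt{\kappa-\delta^2}$, this gives the formulas in (a). Appendix B completes the proof. ∎

For the data of [1], listed in Appendix A, the leading-order thresholds are as follows.

| Case | $E$ | Friction coefficient |
|---|---|---|
| Hopf point | $1$ | $\mu_0\approx0.2040$ |
| Value tested in [1] | $\approx1.16$ | $\mu_0+\mu_0/1000$ |
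| Threshold in (c) | $5/4$ | $\approx\mu_0+\mu_0/635$ |

Table 1 : Thresholds of the sprag-slip model

The first line agrees with the value $0.204$ reported in [1]. In the weak damping limit, a smooth graph reduction containing the cycle cannot be carried even twice as far from the Hopf point as the case tested there. The reason is that $W^u$ spirals around $\Gamma$. This is consistent with the advice of Stabile et al. [7] to retain both modes near a 1:1 resonance. System (12) remains planar because $P$ need only be continuous at $\rho=1$.

## 9 SUMMARY AND CONCLUSION

A convergent form of the procedure of [1] has been established. In phase and linearizing radius, the unstable manifold is holomorphic in a sector and the limit cycle is its value at infinity. Explicit approximants converge uniformly up to the cycle, and a Newton correction gives a root-exponential rate, which is optimal in these variables. For the weakly damped brake model, the reduction holds at every fixed $E>1$, whereas smooth graph reductions fail for $E>5/4$. The number of terms needed to represent the manifold to a given accuracy stays bounded as the damping tends to zero.

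The results have the following limits.

- The coefficients must be recomputed for each value of the control parameter.
- For a general system, (H2) and (H3) are assumptions, and the constants are not evaluated.
- Theorem 3 is asymptotic. We have not proved that the value of $\delta$ in [1] lies in its range, and we do not claim that the constants of Theorem 2 are uniform in $\delta$.
- No gain over harmonic balance is claimed when only the cycle is wanted and a good initial guess is available.
- The sum (15) involves cancellations, and its behaviour in finite precision has not been studied.

## REFERENCE

[1] J-J. Sinou, F. Thouverez and L. Jezequel, *Center manifold and multivariable approximants applied to non-linear stability analysis*, International Journal of Non-Linear Mechanics, 38, p1421-1442, 2003.

[2] J. Carr, *Applications of Centre Manifold Theory*, Springer-Verlag, 1981.

[3] T.M. Cameron and J.H. Griffin, *An alternating frequency/time domain method for calculating the steady-state response of nonlinear dynamic systems*, Journal of Applied Mechanics, 56, p149-154, 1989.

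[4] G. Iooss and E. Lombardi, *Approximate invariant manifolds up to exponentially small terms*, Journal of Differential Equations, 248, p1410-1431, 2010.

[5] X. Cabré, E. Fontich and R. de la Llave, *The parameterization method for invariant manifolds I*, Indiana University Mathematics Journal, 52, p283-328, 2003.

[6] G. Haller and S. Ponsioen, *Nonlinear normal modes and spectral submanifolds: existence, uniqueness and use in model reduction*, Nonlinear Dynamics, 86, p1493-1534, 2016.

[7] A. de F. Stabile, A. Vizzaccaro, L. Salles, A. Colombo, A. Frangi and C. Touzé, *Reduced-order modelling of parameter-dependent systems with invariant manifolds: application to Hopf bifurcations in follower force problems*, arXiv:2411.09769, 2024.

[8] J. King, B. Kaszás, G. Buza, W. Jussiau and G. Haller, *Parametric spectral submanifolds across Hopf bifurcations with applications to fluid dynamics*, arXiv:2603.19079, 2026.

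[9] B. Kaszás and G. Haller, *Globalizing manifold-based reduced models for equations and data*, arXiv:2505.05876, 2025.

[10] K. Huang, D. Wilson and K. Sun, *Reduced-order model characterization of nonlinear sustained oscillations*, arXiv:2609.37505, 2026.

[11] M. Urabe, *Galerkin's procedure for nonlinear periodic systems*, Archive for Rational Mechanics and Analysis, 20, p120-152, 1965.

[12] R. Castelli, J.-P. Lessard and J.D. Mireles James, *Parameterization of invariant manifolds for periodic orbits I*, SIAM Journal on Applied Dynamical Systems, 14, p132-167, 2015.

[13] E. Pesheck, C. Pierre and S.W. Shaw, *A new Galerkin-based approach for accurate non-linear normal modes through invariant manifolds*, Journal of Sound and Vibration, 249, p971-993, 2002.

[14] C. Bervillier, *Conformal mappings versus other power series methods for solving ordinary differential equations: illustration on anharmonic oscillators*, arXiv:0812.2262, 2008.

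[15] W. Wu, D. Wu, B. Wang and J. Hu, *Unfolding complex time onto a Riemann surface to infer the fate of nonlinear dynamics*, arXiv:2612.10630, 2026.

[16] P. Flajolet and A. Odlyzko, *Singularity analysis of generating functions*, SIAM Journal on Discrete Mathematics, 3, p216-240, 1990.

[17] D.J. Newman, *Rational approximation to $|x|$*, Michigan Mathematical Journal, 11, p11-14, 1964.

[18] A. Gopal and L.N. Trefethen, *Solving Laplace problems with corner singularities via rational functions*, SIAM Journal on Numerical Analysis, 57, p2074-2094, 2019.

[19] R.T. Spurr, *A theory of brake squeal*, Proc. Auto. Div., Instn. Mech. Engrs, 1, p33-40, 1961-62.

[20] N. Hoffmann, S. Bieser and L. Gaul, *Harmonic balance and averaging techniques for stick-slip limit-cycle determination in mode-coupling friction self-excited systems*, Technische Mechanik, 24, p185-197, 2004.

[21] S.A. van Gils, M. Krupa and W.F. Langford, *Hopf bifurcation with non-semisimple 1:1 resonance*, Nonlinearity, 3, p825-850, 1990.

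[22] V.M. Kenkre and D.K. Campbell, *Self-trapping on a dimer: time-dependent solutions of a discrete nonlinear Schrödinger equation*, Physical Review B, 34, p4959-4961, 1986.

## APPENDIX A : PARAMETER VALUES

The data of [1] give, in SI units:

| Quantity | Value |
|---|---|
| $\tau=\tan0.2$ | $0.20271$ |
| $\delta^2$ | $2.5\times10^{-4}$ |
| $a_2$, $a_3$ | $10$, $10$ |
| $\ell$ | $0.04$ |
| $\nu$ | $-910/3$ |

Hence $\mu=\tau+(1+\tau^2)\delta^2E/\tau\approx0.20271+1.284\times10^{-3}E$.

## APPENDIX B : PASSAGE FROM THE AMPLITUDE EQUATIONS TO THE FULL SYSTEM

**Coordinates.** Start from the exact modal coordinates (3). The normal form transformation $(\tilde z,\tilde y)=(z,y)+O(\eta)$ is polynomial and tangent to the identity, and it leaves a remainder $O(\eta^3)$ which vanishes at the origin. Put $\tilde\xi=(|\tilde z|,\tilde y/\tilde z)$, regarded as three real variables. Then

$$\tilde\xi=\big(r+O(\eta r^2),\ e^{-i\theta}\zeta+O(\eta r)\big).$$

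This change is analytic in $(\xi,\theta)$, also at $r=0$. On bounded sets, for small $\eta$, it and its inverse are bounded uniformly in $\delta$.

System (21) is invariant under rotations, so it induces an autonomous polynomial field $G^0(\tilde\xi)$. By Section 8, the unstable orbit of $G^0$ joins the origin to a hyperbolic sink $\xi_*$. The proof of Lemma 1 gives its parameterization $P^0(w)$, with exponent $\Lambda^0=(g-1)/2$.

For the full system, $\dot\theta=1+O(\eta)$. Use the variable $\bar t=\Lambda\theta/\Lambda^0=\delta\theta(1+O(\delta))$, in which $w$ grows exactly like $e^{\Lambda^0\bar t}$. Then

$$\frac{d\tilde\xi}{d\bar t}=G^0(\tilde\xi)+\eta\,G^1(\tilde\xi,\theta,\eta).\tag{25}$$

The function $G^1$ is periodic in $\theta$ and vanishes at $\tilde\xi=0$. It is holomorphic and uniformly bounded on a fixed complex neighbourhood of the closure of the orbit $P^0$, and on a fixed strip in $\theta$. Only this bound is used below, so the fast dependence on $\theta$ causes no loss.

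**Parts (a) and (b).** We follow the three steps of Lemma 1, writing $\tilde P$ for $P$ in the new coordinates.

1. The linearization of (25) at the origin is triangular. Its diagonal exponents are $\Lambda^0$ and $-g+O(\eta)$, and its off-diagonal term is $O(\eta)$. In the variable $\bar t$, equation (10) is therefore a contraction on a disc independent of $\delta$, and it differs by $O(\eta)$ from the equation for $G^0$. So $\tilde P=P^0+O(\eta)$ on this disc.

2. Reaching $|w|=w_1$ takes a bounded interval of $\bar t$. Gronwall's inequality gives $\tilde P=P^0+O(\eta)$ on a fixed truncated sector and a fixed strip.

3. Take a Euclidean norm in which $DG^0(\xi_*)$ is strictly dissipative. For small $\eta$, a fixed small complex ball around $\xi_*$ is forward invariant under (25), and solutions in it approach each other at a fixed exponential rate in $\bar t$. The period map thus has a unique fixed point in the ball. It gives a periodic solution $\tilde P_\infty=\xi_*+O(\eta)$, holomorphic in the strip and real for real $\theta$. Choose $w_1$ so that $P^0(w_1)$ is interior to the ball. By step 2, $\tilde P$ enters the ball, and then converges to $\tilde P_\infty$ at that rate.

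This proves (H2), and (9) with $w_0,\beta,\gamma,C$ independent of $\delta$. The set $r=0$ is invariant and $\dot\theta=1+O(\eta)$, so (H3) holds. Condition (H1) follows from (3). The estimate $\tilde P_\infty=\xi_*+O(\eta)$ gives the error terms in (a). The proofs of Theorem 1 and Lemma 3 use only the constants of Lemma 1 and an upper bound for $\Lambda$, which gives (b).

**Part (c).** Let $\varpi=\sqrt{E-5/4}>0$. Choose linear coordinates on $\mathbb C\times\mathbb R$ in which $DG^0(\xi_*)=\mathrm{diag}(-\frac12+i\varpi,\,-1)$. Along an orbit of $W^u$, let $x=(x_1,x_2)=\tilde P-\tilde P_\infty$. Inside the ball,

$$\frac{dx}{d\bar t}=\big(DG^0(\xi_*)+S\big)x,\qquad |S|\le\epsilon,$$

where $\epsilon$ can be made arbitrarily small by shrinking the ball and $\eta$.

Where $|x_2|=|x_1|$, the derivative of $\log(|x_2|/|x_1|)$ is at most $-\frac12+4\epsilon<0$. The cone $|x_2|\le|x_1|$ is therefore forward invariant. Within it, the derivative of $\arg x_1$ differs from $\varpi$ by at most $2\epsilon$.

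The orbit $P^0$ lies in the surface $|B|=g|A|$, whose tangent plane at $\xi_*$ is $x_2=0$ by (22). It is thus in the interior of the cone, and of the ball, at some finite value of $w$. For small $\delta$ the same holds for the true orbit.

From then on, $\arg x_1$ advances by an angle between $c\delta$ and $C\delta<\pi/2$ at each revolution. The lines joining $\tilde P_\infty(0)$ to the successive intersections of the orbit with the section $\theta=0$ therefore have no limit.

A $C^1$ surface containing $W^u\cup\Gamma$ would be transversal to this section at $\Gamma$. It would cut the section along a $C^1$ curve, and those lines would converge to the tangent of that curve. This contradiction proves (c). ∎
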